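\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\newtheorem{prop}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^3}
\newcommand{\E}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\W}{\mathbb W}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\Var}{{\rm Var}}

\begin{document}

\title{Sharp Logarithmic Sobolev Inequalities and the Rate of Approach to Equilibrium for Three-Dimensional Stochastic Non-Linear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

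\begin{abstract}
\textit{The renormalized cubic Schr\"odinger equation on the three-dimensional torus is coupled to a heat bath that damps the $j$-th dyadic shell of frequencies at a rate $g_j$. We prove that the logarithmic Sobolev constant and the spectral gap of the associated Dirichlet form are both comparable to $(\sum_j 1/g_j)^{-1}$, uniformly in the rates and in the ultraviolet cutoff. This holds for every coupling constant and chemical potential, and for every positive quartic interaction of any number of components. For a noise of covariance $(1-\Delta)^{-s}$, the constants survive the removal of the cutoff exactly when $s<1$. No correlation inequality is used.}
\end{abstract}

\section{Introduction}

This paper is about the speed at which a non-linear Schr\"odinger field in contact with a heat bath settles into its Gibbs state. The problem was taken up by Lebowitz, Mounaix and Wang \cite{LMW}. For fields on a circle it was treated by Carlen, Fr\"ohlich and Lebowitz \cite{CFL}, and then quantitatively by Carlen, Fr\"ohlich, Lebowitz and Wang \cite{CFLW}. We consider three dimensions, where the Gibbs measure has to be renormalized and the answer takes a different form.

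The deterministic equation is
\begin{equation}\label{NLS}
i\partial_t\phi=-\Delta\phi+a\phi+\lambda|\phi|^2\phi ,\qquad x\in\T=(\R/2\pi\Z)^3 ,
\end{equation}
with $\lambda>0$. (With the focusing sign there is no Gibbs measure even in two dimensions \cite{BS}.) The constant $a$ only rotates the phase of a solution. In the Gibbs measure, however, it must tend to $-\infty$ with the ultraviolet cutoff, so the Hamiltonian is very far from convex.

It costs nothing to be more general. We let $\phi$ take values in $\R^n$, and we fix a symmetric $n\times n$ matrix $B$ and a homogeneous polynomial $Q$ of degree four on $\R^n$ with $Q(y)>0$ for $y\ne0$. Let $Q_{abcd}$ be its fourth derivatives, and set
$$Q_c:=e^{-\frac c2\Delta_y}Q\quad(c\ge 0),\qquad \Gamma_{ab}:=\sum_{c,d,e}Q_{acde}Q_{bcde}\ .$$
Equation \eqref{NLS} corresponds to $\R^2=\mathbb C$ and $Q(y)=\frac\lambda4|y|^4$, for which $\Gamma=48\lambda^2$.

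We give $\T$ its normalized Lebesgue measure, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ for the inner product and the norms. For $j\geq0$, let $P_j$ be the projector onto the Fourier modes with $|k|_\infty<2^j$, and put $\Pi_0=P_0$ and $\Pi_j=P_j-P_{j-1}$. The phase space with cutoff $2^N$ is $\K_N=P_NL^2(\T;\R^n)$, and $D$ denotes the $L^2$-gradient on $\K_N$. For $m\ge1$ we define
\begin{gather}
G_{m,N}(x)=\sum_{|k|_\infty<2^N}\frac{e^{ik\cdot x}}{m^2+|k|^2},\qquad c_{m,N}=G_{m,N}(0),\qquad \gamma_{m,N}=\frac16\int_{\T}G_{m,N}^3\,\dd x ,\nonumber\\
V_m(\phi)=\int_{\T}\Big(Q_{c_{m,N}}(\phi)+\frac12\gamma_{m,N}\,\phi\cdot\Gamma\phi\Big)\dd x\ .\label{V}
\end{gather}
The Hamiltonian and the Gibbs measure on $\K_N$ are
\begin{equation}\label{ham}
H(\phi)=\frac12\langle\phi,(1-\Delta+B)\phi\rangle+V_1(\phi),\qquad \dd\mu_N\propto e^{-H(\phi)}\dd\phi\ .
\end{equation}
The counterterms are the usual ones of the $\phi^4_3$ model. The temperature and the size of the torus have been scaled into $Q$ and $B$. We often write $\mu$ for $\mu_N$.

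Let $J$ be an antisymmetric $n\times n$ matrix; for \eqref{NLS} it is multiplication by $-i$. As in \cite{LMW,CFL,CFLW}, the bath is modelled by the equation
\begin{equation}\label{sde}
\dd\phi=J\,DH(\phi)\dd t-\sigma^2DH(\phi)\dd t+\sqrt2\,\sigma\,\dd w(t),
\end{equation}
where $w$ is a standard Brownian motion in $\K_N$ and $\sigma$ is a positive operator. The measure $\mu$ is invariant, and the symmetric part of the generator has the Dirichlet form
\begin{equation}\label{dir}
\E_\mu(F)=\int\|\sigma DF\|_2^2\,\dd\mu\ .
\end{equation}
Given arbitrary positive numbers $g_0,\dots,g_N$, we take
\begin{equation}\label{sigma}
\sigma^2=\sum_{j=0}^Ng_j\,(1-\Delta)^{-1}\Pi_j,\qquad\text{and set}\qquad\tau:=\sum_{j=0}^N\frac1{g_j}\ .
\end{equation}
Thus $g_j$ is the rate at which the bath would damp the $j$-th shell of a free field. The choice $\sigma^2=(1-\Delta)^{-s}$ of \cite{CFL,CFLW} is comparable to \eqref{sigma} with $g_j=4^{(1-s)j}$.

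For a free field the relaxation time is $\max_j1/g_j$. In one dimension, the convexity comparison of \cite{CFLW} shows that the interaction increases it by at most a constant factor. In three dimensions the closest earlier result is that of Bauerschmidt and Dagallier \cite{BD}. They proved a logarithmic Sobolev inequality, uniform in a lattice cutoff, for \textit{one real component} and for $\sigma=1$. Their bound is also uniform in the volume throughout the high temperature phase. The proof uses the Polchinski flow criterion of \cite{BB} (see \cite{Ra} for a recent application) together with a correlation inequality for Ising models \cite{DSS}, of which we know no analogue for complex fields. Exponential ergodicity of the parabolic dynamics, again with $\sigma=1$, was obtained for one component on a torus in \cite{TW,HS}. It was obtained at small coupling in infinite volume in \cite{DHYZ}, where it is noted that the method extends to $O(n)$ models.

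We prove the logarithmic Sobolev inequality for all $n$, $Q$ and $B$, and we find the order of its constant for every bath \eqref{sigma}. The time scale is $\tau$, the \textit{sum} of the damping times of the shells. The inequality for $0<s<1$ and its failure at $s=1$ appear to be new even for $n=1$. The sum arises because every shell carries a fixed amount of information about the constant mode, which therefore cannot move until all the shells have followed. The same logarithmic divergence makes the $\phi^4_3$ measure singular with respect to its smooth translates, a fact due to Hairer and Peroni; see \cite[Section B.1]{FP}.

\section{Entropy, drifts and logarithmic Sobolev inequalities}

For $f\geq 0$, let $\Ent_\mu(f)=\int f\log f\,\dd\mu-\int f\dd\mu\,\log\int f\dd\mu$. The logarithmic Sobolev constant $\alpha$ and the spectral gap $E_1$ of the form \eqref{dir} are the largest numbers such that
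\begin{equation}\label{lsi}
\alpha\,\Ent_\mu(F^2)\le2\,\E_\mu(F),\qquad E_1\Var_\mu(F)\le\E_\mu(F)
\end{equation}
for all locally Lipschitz $F\in L^2(\mu)$. On $\K_N$ it is enough to prove an inequality of the first type for functions that are smooth, positive and constant outside a compact set. We call such functions \textit{admissible}.

We use three classical facts, all of which are in \cite[Chapter 5]{BGL}. First, $\alpha\le E_1$. Second, by Herbst's argument, a function of mean zero with $\|\sigma DF\|_2\le 1$ satisfies $\int e^{tF}\dd\mu\le e^{t^2/2\alpha}$. Third, there is Rothaus' inequality
\begin{equation}\label{rothaus}
\Ent_\mu(F^2)\le\Ent_\mu\Big(\big(F-{\textstyle\int}F\dd\mu\big)^2\Big)+2\Var_\mu(F)\ .
\end{equation}

In \cite{CFLW} the Hamiltonian is compared with a convex one. We carry out a comparison on a different space. A Gaussian field is the end point of a Brownian motion whose time parameter is the frequency scale. By a theorem of F\"ollmer \cite{Fo}, other laws are obtained by adding a drift $u$. Entropy relative to the Gibbs measure then becomes a functional $\Phi(u)$, up to a constant, and the Dirichlet form controls the derivative of $\Phi$ at $u$. Lehec \cite{Le} used this drift to prove the Gaussian inequality.

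Barashkov and Gubinelli \cite{BG} discovered that, for the $\phi^4_3$ model, a change of variables reduces $\Phi$ to a coercive part and a smaller remainder. We prove a version of their estimate in which the coercive part is a convex functional $\N$, and the remainder is at most $\eta(1+\N)$, with $\eta$ small if the mass is large. Our main observation is that the remainder is a \textit{polynomial} along each ray, so its radial derivative is small as well. Hence the derivative of $\Phi$ controls $\Phi$. This is a logarithmic Sobolev inequality with a small additive error, and no bound on a Hessian is needed. The error and the large mass are removed afterwards. We arrive at the following theorem.

\begin{thm}\label{main}
For every $n$, $Q$ and $B$ as above there is a finite constant $C$ with the following property. For all $N\ge0$ and all $g_0,\dots,g_N>0$, the constants in \eqref{lsi} for the Gibbs measure \eqref{ham} and the bath \eqref{sigma} satisfy
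\begin{equation}\label{mainbd}
\frac1{C\tau}\le\alpha\le E_1\le\frac C\tau\ .
\end{equation}
\end{thm}

\begin{cl}\label{relax}
Let $f_t\,\mu_N$ be the law at time $t$ of a solution of \eqref{sde}. Then
$$\Ent_\mu(f_t)\le e^{-2\alpha t}\,\Ent_\mu(f_0),\qquad \|f_t-1\|_{L^2(\mu)}\le e^{-E_1t}\|f_0-1\|_{L^2(\mu)}\ .$$
If $\sigma^2=(1-\Delta)^{-s}$ with $s<1$, then $\alpha$ and $E_1$ are bounded below by a positive constant independent of $N$. If $s=1$, both are of the exact order $1/(N+1)$.
\end{cl}

\begin{cl}\label{cont}
The measures $\mu_N$ are tight in $H^{-r}$ for every $r>1/2$. Let $\mu_\infty$ be a limit point as $N\to\infty$, and let $\sigma$ and $\tau\in(0,\infty]$ be given by \eqref{sigma} with $N=\infty$. Define $\alpha$ and $E_1$ for $\mu_\infty$ using smooth functions of finitely many modes with polynomially bounded gradient. Then \eqref{mainbd} holds. In particular, $\mu_\infty$ satisfies a logarithmic Sobolev inequality if $\sum_j1/g_j<\infty$, and has no spectral gap otherwise.
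\end{cl}

\begin{remark}
No compactness argument enters the proof of Theorem~\ref{main}, so $C$ could be computed. We claim no uniformity in the volume, and we do not construct the dynamics without cutoff. The upper bound in \eqref{mainbd} concerns the Dirichlet form. It gives the true relaxation rate for $J=0$, and it leaves open whether the Hamiltonian term speeds up the decay at large times.
\end{remark}

The lower bound in \eqref{mainbd} is proved in Sections 3 and 4. The upper bound and the corollaries are proved in Section 5.

\section{Comparison with a convex functional}

In this section $m=2^{j_0}$ with $j_0\geq1$, and we study the measure
\begin{equation}\label{nu}
\dd\nu\propto\exp\Big(-\frac12\langle\phi,(m^2-\Delta)\phi\rangle-V_m(\phi)\Big)\dd\phi
\end{equation}
on $\K_N$. Until $m$ is fixed in Section 3.3, constants are independent of both $N$ and $m$.

Let $T=\max(j_0,N)$, and define
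$$S_{j_0}=(m^2-\Delta)^{-1/2}P_{\min(j_0,N)},\qquad S_j=(m^2-\Delta)^{-1/2}\Pi_j\quad(j_0<j\le T).$$
Time runs over $[j_0-1,T]$. \textit{Whenever $t$, $j$ and $M$ occur together, it is understood that $t\in I_j:=(j-1,j]$ and $M=2^j$.} Sums over $j$ run from $j_0$ to $T$.

Let $b$ be a standard Brownian motion in $\K_N$ with respect to a filtration $(\mathcal F_t)$. A \textit{drift} is a progressively measurable process $u$ in $\K_N$ such that $\int\|u_t\|_2^2\dd t$ has moments of all orders. We define $W$ and $Z=Z[u]$ by
$$\dd W_t=S_j\,\dd b_t,\qquad \dd Z_t=S_ju_t\,\dd t,\qquad W_{j_0-1}=Z_{j_0-1}=0\ .$$
Then $W_T$ is Gaussian with covariance $(m^2-\Delta)^{-1}P_N$. We write $\delta_jZ=Z_j-Z_{j-1}$, and likewise for other processes. These increments have disjoint Fourier supports, and $Z_j=P_jZ_T$ for $j\ge j_0$. We have
\begin{equation}\label{mult}
\|S_j\|_{L^2\to L^2}\le\frac2M,\qquad\|S_j^2\|_{L^\infty\to L^\infty}\le\frac{Cj^3}{M^2},\qquad\|Z_j\|_4\le C\|Z_T\|_4\ .
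\end{equation}
For the second bound, note that on the Fourier support of $S_j$ we can write $(m^2+|k|^2)^{-1}=M^{-2}\chi(k/M)$, with $\chi$ in a bounded subset of $C_c^\infty(\R^3)$. Moreover the kernel of $P_j$ is a product of three Dirichlet kernels, and has $L^1$-norm at most $Cj^3$. The third bound is M.~Riesz's theorem on partial sums of Fourier series.

The components of $W_t$ are independent stationary fields with a common covariance kernel $G_t$. We set
$$\gamma_t=\frac16\int G_t^3\,\dd x,\qquad \W^r_t=(\nabla^{4-r}Q_{G_t(0)})(W_t),\quad r=1,2,3\ .$$
So $\W^3_t$ is a vector, $\W^2_t$ a symmetric matrix and $\W^1_t$ a symmetric trilinear form. With colons denoting Wick products, and with repeated indices summed,
\begin{gather*}
(\W^3_t)_a=\tfrac16Q_{abcd}:\!W^b_tW^c_tW^d_t\!:\,,\qquad(\W^2_t)_{ab}=\tfrac12Q_{abcd}:\!W^c_tW^d_t\!:\,,\\
(\W^1_t)_{abc}=Q_{abcd}W^d_t\ .
\end{gather*}
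All three are martingales in $t$. Finally, let
$$\Phi(u)=\EE\Big[V_m(W_T+Z_T[u])+\frac12\int\|u_t\|_2^2\,\dd t\Big],\qquad\mathcal Z=\EE\, e^{-V_m(W_T)}\ .$$

\begin{lm}[F\"ollmer Drift]\label{follmer}
Let $f$ be admissible, with $\int f\dd\nu=1$. On a suitable filtered probability space there are a Brownian motion $b$ and a drift $u$ such that $X=W_T+Z_T[u]$ has law $f\nu$,
\begin{equation}\label{entPhi}
\Ent_\nu(f)=\Phi(u)+\log\mathcal Z,
\end{equation}
and, for every drift $k$,
\begin{equation}\label{EL}
\frac{\dd}{\dd\theta}\Phi(u+\theta k)\Big|_{\theta=0}=\EE\,\langle D\log f(X),Z_T[k]\rangle\ .
\end{equation}
\end{lm}

\begin{proof}
Start from a Brownian motion $\tilde b$ under a measure $\tilde{\mathbb P}$, and let $X=\int S_j\dd\tilde b_t$. The function $h=fe^{-V_m}/\mathcal Z$ is smooth, positive and bounded, with bounded gradient. Under $\dd\mathbb P=h(X)\dd\tilde{\mathbb P}$, the law of $X$ is $f\nu$. The martingale $h_t=\tilde\EE[h(X)|\mathcal F_t]$ satisfies $\dd h_t=\langle S_j\tilde\EE[Dh(X)|\mathcal F_t],\dd\tilde b_t\rangle=h_t\langle u_t,\dd\tilde b_t\rangle$, where
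$$u_t=S_j\,\EE\big[D\log f(X)-DV_m(X)\,\big|\,\mathcal F_t\big]\ .$$
This is a drift, because $D\log h$ grows polynomially. By Girsanov's theorem $b=\tilde b-\int u\,\dd t$ is a $\mathbb P$-Brownian motion, and $\EE\log h(X)=\frac12\EE\int\|u_t\|_2^2\dd t$. This is \eqref{entPhi}. Since $k$ is adapted,
$$\EE\int\langle u_t,k_t\rangle\dd t=\EE\langle D\log f(X)-DV_m(X),Z_T[k]\rangle,$$
which gives \eqref{EL}.
\end{proof}

We expand $\Phi$ around a reference drift $u^0$, defined together with $Y=Z[u^0]$ by the recursion
\begin{equation}\label{ref}
u^0_t=-S_j\big(\W^3_t+\W^2_tY_{j-1}\big)\ .
\end{equation}
It is a functional of $b$, so the number $\Phi(u^0)$ does not depend on the probability space. For a drift $k$ we put
\begin{equation}\label{ell}
\begin{gathered}
K=Z[k],\qquad\ell_t=k_t+S_j\big(\W^2_tK_{j-1}\big),\\
\N(k)=\EE\Big[\frac12\int\|\ell_t\|_2^2\,\dd t+\int_{\T}Q(K_T)\,\dd x\Big]\ .
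\end{gathered}
\end{equation}
Both $K$ and $\ell$ are linear in $k$, so $\N$ is the sum of a non-negative quadratic form and a non-negative quartic form. It is convex if $Q$ is, as in the case of \eqref{NLS}, and it is always convex along rays from the origin.

\begin{prop}\label{comp}
Define $\RR$ by $\Phi(u^0+k)=\Phi(u^0)+\N(k)+\RR(k)$. Then, for all $N$, $m$ and all drifts $k$,
$$|\RR(k)|\le Cm^{-1/20}\big(1+\N(k)\big)\ .$$
\end{prop}

This is our version of the estimate of \cite{BG}. The divergent vacuum energy is contained in $\Phi(u^0)$ and never has to be computed. What we need beyond \cite{BG} is that $\ell$ is linear in $k$, and that the additive constant is small. We first estimate the terms that depend only on $b$.

\subsection{The Gaussian terms}

For a family of non-negative random variables $\xi$ attached to the scale $M$, we write $\xi\prec M^a$ if $\|\xi\|_{L^p(\mathbb P)}\le C_{p,\epsilon}M^{a+\epsilon}$ for all $p<\infty$ and $\epsilon>0$, uniformly in $N$, $m$, $j$ and $t$. Such bounds may be multiplied, and integrated over $I_j$.

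By a \textit{Wick field of degree} $r\le3$ we mean a product $\mathcal X(x)=\;:\!w_1(x)\cdots w_r(x)\!:$ in which each $w_i$ is a component of $\delta_jW$, or of $W_t$ for some $t\in I_j$. For two such factors, $\EE\,\hat w(k)\hat w'(k')$ vanishes unless $k+k'=0$, and it is bounded by $\bar G(k):=(1+|k|^2)^{-1}1_{|k|_\infty<M}$. Note that
\begin{equation}\label{Gbar}
\|\bar G\|_{\ell^1}\le CM,\qquad\|\bar G\|_{\ell^{4/3}}\le CM^{1/4},\qquad\|\bar G\|_{\ell^2}\le C\ .
\end{equation}
Hypercontractivity gives $\|\mathcal X(x)\|_{L^p(\mathbb P)}\le C(pM)^{r/2}$. By the inequalities of Minkowski and Bernstein, it follows that for $p\ge q\ge2$,
\begin{equation}\label{wick}
\big\|\|\mathcal X\|_q\big\|_{L^p(\mathbb P)}\le C(pM)^{r/2},\qquad\big\|\|\mathcal X\|_\infty\big\|_{L^p(\mathbb P)}\le C_qM^{3/q}(pM)^{r/2}\ .
\end{equation}
In particular $\|\W^r_t\|_\infty\prec M^{r/2}$ and $\|\delta_jW\|_\infty\prec M^{1/2}$. The next lemma says that averaging over space gains a factor $M^{-1}$.

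\begin{lm}\label{chaos}
Let $\mathcal X,\mathcal X'$ be Wick fields of degrees $r,r'$, and let $p,q\in\Z^3$. The projection of
$$\int_{\T}e^{-ip\cdot x}\,\mathcal X\,S_j^2\big(e^{iq\cdot x}\mathcal X'\big)\dd x$$
onto the Wiener chaoses of order at least two has $L^2(\mathbb P)$-norm at most $CM^{(r+r')/2-3}$.
\end{lm}

\begin{proof}
Expand in Fourier modes and apply Wick's theorem. The symbol of $S_j^2$ is at most $4M^{-2}$, and each contraction between $\mathcal X$ and $\mathcal X'$ costs a factor $\|\bar G\|_{\ell^1}$. A term with $l$ contractions therefore has the form
$$\sum_{k_1+\dots+k_d=p-q}a(k_1,\dots,k_d):\!\hat w_1(k_1)\cdots\hat w_d(k_d)\!:\ ,$$
where $d=r+r'-2l$ and $|a|\le CM^{l-2}$. For $d\ge2$ its second moment is at most
$$CM^{2l-4}\,\bar G^{*d}(p-q)\le CM^{2l-4}\|\bar G\|_{\ell^2}^2\|\bar G\|_{\ell^1}^{d-2}\le CM^{r+r'-6}\ .\qedhere$$
\end{proof}

\begin{lm}\label{Ylem}
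We have
\begin{equation}\label{Yinc}
\|\delta_jY\|_\infty\prec M^{-1/2},\qquad\Big\|\delta_jY+\int_{I_j}S_j^2\W^3_t\,\dd t\Big\|_\infty\prec M^{-1}\ .
\end{equation}
For each $p<\infty$, the $L^p(\mathbb P)$-norm of $\|Y_T\|_\infty+\|Y_T\|_{H^{1/4}}$ is at most $C_pm^{-1/5}$.
\end{lm}

\begin{proof}
By \eqref{ref} and \eqref{mult}, $\|\delta_jY\|_\infty\le a_j+a_j'\|Y_{j-1}\|_\infty$, where
$$a_j=\frac{Cj^3}{M^{2}}\int_{I_j}\|\W^3_t\|_\infty\dd t\prec M^{-1/2},\qquad a_j'=\frac{Cj^3}{M^{2}}\int_{I_j}\|\W^2_t\|_\infty\dd t\prec M^{-1}\ .$$
Hence $\max_j\|Y_j\|_\infty\le\prod_j(1+a_j')\sum_ja_j$. Taking $q=12$ in \eqref{wick}, we get $\|a'_j\|_{L^p(\mathbb P)}\le CpM^{-2/3}$ for all $p\ge1$. H\"older's inequality with the exponents $2pj^2$ then yields
$$\Big\|\prod_j(1+a_j')\Big\|_{L^p(\mathbb P)}\le\prod_{j\ge1}\big(1+Cpj^22^{-2j/3}\big)<\infty\ .$$
So all moments of $\max_j\|Y_j\|_\infty$ are bounded, and \eqref{Yinc} follows from \eqref{ref}. The last claim follows by summing $M^{1/4}\|\delta_jY\|_\infty\prec M^{-1/4}$ over $M\ge m$.
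\end{proof}

The logarithmic counterterm is needed for the first two of the following objects:
\begin{gather*}
\mathbb A_t=\W^2_tS_j^2\W^3_t-\dot\gamma_t\Gamma W_t,\qquad\mathbb B_t=\W^2_tS_j^2\W^2_t-\dot\gamma_t\Gamma,\\
\mathbb D_j=\W^1_j[\delta_jY,\,\cdot\,,\,\cdot\,]\ .
\end{gather*}
Here $\mathbb A_t$ is a field. $\mathbb B_t$ and $\mathbb D_j$ are symmetric operators on $L^2(\T;\R^n)$, with matrix-valued functions acting by multiplication.

\begin{lm}\label{ABD}
We have $0\le\gamma_j\le Cj$, and
$$\|\mathbb A_t\|_{H^{-9/10}}\prec M^{-1/10},\qquad\|\mathbb B_t\|_{H^{1/4}\to H^{-1/4}}+\|\mathbb D_j\|_{H^{1/4}\to H^{-1/4}}\prec M^{-1/16}\ .$$
\end{lm}

\begin{proof}
The kernel of $S_j^2$ is $\dot G_t$; let $s(k)$ be its symbol. Let $\kappa_t(p)$ be the $p$-th Fourier coefficient of $\frac12\dot G_tG_t^2$, so that $\kappa_t(0)=\dot\gamma_t\geq0$.

We have $\|s\|_{\ell^\infty}\le4M^{-2}$ and $\|s\|_{\ell^2}\le CM^{-1/2}$. At most $CM^2$ lines parallel to a given axis meet the support of $s$, and on each of them $s$ has a bounded number of monotone pieces. Therefore $\|s(\cdot+p)-s\|_{\ell^1}\le C|p|$, and so $\|s(\cdot+p)-s\|_{\ell^2}\le C|p|^{1/2}M^{-1}$. By the Hausdorff--Young inequality and \eqref{Gbar}, $\|G_t^2\|_2\le CM^{1/2}$. The Cauchy--Schwarz inequality now gives
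\begin{equation}\label{kappa}
|\kappa_t(p)|\le C,\qquad|\kappa_t(p)-\kappa_t(0)|\le C(|p|/M)^{1/2}\ .
\end{equation}
In particular $\gamma_j\le Cj$.

The field $\mathbb A_t$ has components in the chaoses of order $1$, $3$ and $5$. There are six double contractions between $\W^2_t$ and $\W^3_t$, so the first component has the Fourier coefficients $(\kappa_t(p)-\kappa_t(0))\Gamma\hat W_t(p)$. By \eqref{kappa}, the mean square of its $H^{-9/10}$-norm is at most
$$CM^{-1}\sum_{|p|_\infty<M}(1+|p|)^{-14/5}\le CM^{-4/5}\ .$$
Let $\mathbb A'_t$ be the sum of the other two components. Lemma~\ref{chaos} gives $\EE|\hat{\mathbb A}'_t(p)|^2\le CM^{-1}$, and also $\EE\|\mathbb A_t'\|_2^2\le\EE\|\W^2_tS_j^2\W^3_t\|_2^2\le C_\epsilon M^{1+\epsilon}$. We use the first bound for $|p|\le M^{2/3}$ and the second for the other modes, and obtain
$$\EE\|\mathbb A'_t\|^2_{H^{-9/10}}\le CM^{4/5}M^{-1}+C_\epsilon M^{-6/5}M^{1+\epsilon}\ .$$
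Higher moments follow by hypercontractivity.

The operators $\mathbb B_t$ and $\mathbb D_j$ have norms $\prec1$ on $L^2$. Let $P$ be the projector onto the modes with $|p|_\infty\le M^{1/4}$, whose rank is at most $CM^{3/4}$. Since $\|(1-P)y\|_2\le M^{-1/16}\|y\|_{H^{1/4}}$, it is enough to bound $P\mathbb B_tP$ and $P\mathbb D_jP$ on $L^2$.

The mean of $\mathbb B_t$ is the multiplier $(\kappa_t(p)-\kappa_t(0))\Gamma$, which is $O(M^{-3/8})$ on the range of $P$. The rest of $\mathbb B_t$ lies in the chaoses of order $2$ and $4$. By Lemma~\ref{chaos} its matrix elements are $\prec M^{-1}$, so its compression by $P$ has Hilbert--Schmidt norm $\prec M^{-1/4}$.

In $\mathbb D_j$ we may replace $\delta_jY$ by $-\int_{I_j}S_j^2\W^3_t\dd t$, with an error $\prec M^{-1/2}$ by \eqref{Yinc}. The resulting operator also lies in the chaoses of order $2$ and $4$, and the same argument applies.
\end{proof}

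\subsection{The remainder}

\begin{proof}[Proof of Proposition~\ref{comp}]
Let $u=u^0+k$ and $Z=Y+K$. By \eqref{ref} and \eqref{ell},
\begin{equation}\label{ell2}
\ell_t=u_t+S_j\big(\W^3_t+\W^2_tZ_{j-1}\big)\ .
\end{equation}
Put $q_j=\langle W_j+\frac12Z_j,\Gamma Z_j\rangle$. Taylor's formula gives
\begin{align*}
V_m(W_T+Z_T)-V_m(W_T)={}&\langle\W^3_T,Z_T\rangle+\frac12\langle Z_T,\W^2_TZ_T\rangle+\frac16\int\W^1_T[Z_T,Z_T,Z_T]\dd x\\
&+\int Q(Z_T)\dd x+\gamma_Tq_T\ .
\end{align*}
We telescope in $j$ and use that the $\W^r$ are martingales:
\begin{align*}
\EE\langle\W^3_T,Z_T\rangle&=\sum_j\EE\int_{I_j}\langle S_j\W^3_t,u_t\rangle\dd t,\\
\tfrac12\EE\langle Z_T,\W^2_TZ_T\rangle&=\sum_j\EE\Big[\int_{I_j}\langle S_j(\W^2_tZ_{j-1}),u_t\rangle\dd t+\tfrac12\langle\delta_jZ,\W^2_j\delta_jZ\rangle\Big],\\
\EE\int\W^1_T[Z_T,Z_T,Z_T]\dd x&=\sum_j\sum_{(i,i')}\EE\int\W^1_j[\delta_jZ,Z_i,Z_{i'}]\dd x\ .
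\end{align*}
Here $(i,i')$ runs over $(j,j)$, $(j,j-1)$ and $(j-1,j-1)$. Since different increments are orthogonal,
$$\gamma_Tq_T=\sum_j\Big[\int_{I_j}\dot\gamma_t\langle W_t+\tfrac12Z_{j-1},\Gamma Z_{j-1}\rangle\dd t+\gamma_j\langle\delta_jW+\tfrac12\delta_jZ,\Gamma\delta_jZ\rangle\Big]\ .$$
Adding $\frac12\EE\int\|u_t\|_2^2\dd t$ and completing the square with \eqref{ell2}, we find
$$\Phi(u)={\rm const}+\EE\Big[\frac12\int\|\ell_t\|_2^2\dd t+\int Q(Z_T)\dd x+\sum_jr_j(Z)\Big],$$
where the constant does not depend on $u$, and
\begin{align*}
r_j(Z)={}&-\int_{I_j}\Big(\langle\mathbb A_t,Z_{j-1}\rangle+\frac12\langle Z_{j-1},\mathbb B_tZ_{j-1}\rangle\Big)\dd t+\gamma_j\langle\delta_jW,\Gamma\delta_jZ\rangle\\
&+\frac12\langle\delta_jZ,(\W^2_j+\gamma_j\Gamma)\delta_jZ\rangle+\frac16\sum_{(i,i')}\int\W^1_j[\delta_jZ,Z_i,Z_{i'}]\dd x\ .
\end{align*}
For $k=0$ we have $\ell=0$. Consequently
\begin{equation}\label{Rform}
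\RR(k)=\EE\int\big(Q(Y_T+K_T)-Q(Y_T)-Q(K_T)\big)\dd x+\sum_j\EE\big[r_j(Y+K)-r_j(Y)\big]\ .
\end{equation}

Next we estimate $K$. Let
\begin{gather*}
l_j=\Big(\int_{I_j}\|\ell_t\|_2^2\dd t\Big)^{1/2},\qquad\zeta_j=\frac1M\int_{I_j}\|\W^2_t\|_4\,\dd t,\\
\Lambda=1+\Big(\sum_jl_j^2\Big)^{1/2}+\|K_T\|_4^2\ .
\end{gather*}
Then $\EE\Lambda^2\le C(1+\N(k))$, because $Q(y)\ge c|y|^4$. By \eqref{wick}, each moment of $\zeta_j$ is bounded uniformly in $j$. From \eqref{ell} and \eqref{mult},
\begin{equation}\label{Kinc}
M\|\delta_jK\|_2\le2l_j+C\zeta_j\|K_T\|_4\ .
\end{equation}
Thus $\|\delta_jK\|_2\le C(1+\zeta_j)M^{-1}\Lambda$. We also have $\|\delta_jK\|_2\le\|K_T\|_4\le\Lambda^{1/2}$. The geometric mean of these bounds, with weights $19/20$ and $1/20$, gives
\begin{equation}\label{Kstar}
\|K\|_*:=\sum_jM^{9/10}\|\delta_jK\|_2\le\Xi\,\Lambda^{39/40},
\end{equation}
where $\Xi=1+C\sum_j(1+\zeta_j)M^{-1/20}$ has bounded moments. Note that $\|K_j\|_{H^{9/10}}\le C\|K\|_*$ and $\|\delta_jK\|_2\le M^{-9/10}\|K\|_*$.

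We claim that
\begin{equation}\label{claim}
|r_j(Y+K)-r_j(Y)|\le\xi_j\|K\|_*\big(1+\|K\|_*+\|K_T\|_4^2\big),\qquad\xi_j\prec M^{-1/16}\ .
\end{equation}
The difference consists of four kinds of terms. We bound them with Lemmas \ref{Ylem} and \ref{ABD}.

\smallskip
\noindent{\it (1)} The term $\langle\mathbb A_t,K_{j-1}\rangle$ is at most $C\|\mathbb A_t\|_{H^{-9/10}}\|K\|_*$.

\smallskip
\noindent{\it (2)} The term $\langle Y_{j-1}+\frac12K_{j-1},\mathbb B_tK_{j-1}\rangle$ is at most $\|K\|_*(\|Y_T\|_{H^{1/4}}+\|K\|_*)$ times a factor $\prec M^{-1/16}$. The same is true of the cubic terms with $\delta_jY$ in the first slot, which are $\langle Z_i,\mathbb D_jZ_{i'}\rangle-\langle Y_i,\mathbb D_jY_{i'}\rangle$.

\smallskip
\noindent{\it (3)} The terms $\gamma_j\langle\delta_jW,\Gamma\delta_jK\rangle$ and $\langle\delta_jY+\frac12\delta_jK,(\W^2_j+\gamma_j\Gamma)\delta_jK\rangle$ are at most $\|K\|_*(1+\|K\|_*)$ times a factor $\prec M^{1/2-9/10}$.

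\smallskip
\noindent{\it (4)} The cubic terms with $\delta_jK$ in the first slot are at most
$$C\|\W^1_j\|_\infty\|\delta_jK\|_2(\|Y_T\|_4+\|K_T\|_4)^2,$$
which is at most $\|K\|_*(1+\|K_T\|_4^2)$ times a factor $\prec M^{1/2-9/10}$.

\smallskip
This proves \eqref{claim}. By \eqref{Kstar}, its right side is at most $C\xi_j\Xi^2\Lambda^{79/40}$. The power of $\Lambda$ is less than two, so H\"older's inequality bounds the expectation by
$$C\|\xi_j\Xi^2\|_{L^{80}(\mathbb P)}(\EE\Lambda^2)^{79/80}\le CM^{-1/20}(1+\N(k))\ .$$
We sum this over $M\ge m$. Finally, the first integral in \eqref{Rform} is at most $C(\|Y_T\|_\infty+\|Y_T\|_\infty^3)\Lambda^{3/2}$ in absolute value. By Lemma~\ref{Ylem} it contributes at most $Cm^{-1/5}(1+\N(k))$.
\end{proof}

\subsection{An inequality with a small defect}

Let $\eta=1/300$. We now \textit{fix} $m$, depending only on $Q$, so large that
\begin{equation}\label{eta}
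|\RR(k)|\le\eta\,(1+\N(k))
\end{equation}
for all $N$ and all drifts $k$. From here on, constants may depend on $Q$ and $B$, hence on $m$, but never on $N$ or on the $g_j$.

\begin{prop}\label{defect}
For every bath \eqref{sigma} and all $F$,
\begin{equation}\label{dlsi}
\Ent_\nu(F^2)\le C\tau\,\E_\nu(F)+\frac12\int F^2\dd\nu\ .
\end{equation}
Moreover, if $u^0+k$ is the drift that Lemma~\ref{follmer} associates with $f$, then
\begin{equation}\label{Nent}
\N(k)\le2\,\Ent_\nu(f)+1\ .
\end{equation}
\end{prop}

\begin{proof}
Let $f=F^2$ be admissible with $\int f\dd\nu=1$, let $u^0+k$ be its drift, and write $\N=\N(k)$. The function $\theta\mapsto\RR(\theta k)$ is a polynomial of degree at most four. By \eqref{eta} it is bounded on $[0,1]$ by $\eta(1+\N)$. By A.~Markov's inequality for polynomials, its derivative at $\theta=1$ is at most $32\eta(1+\N)$ in absolute value. The derivative of $\N(\theta k)$ at $\theta=1$ is at least $2\N$. Therefore \eqref{EL} gives
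\begin{align}
2\N-32\eta(1+\N)&\le\EE\langle D\log f(X),K_T\rangle\nonumber\\
&\le2\,\E_\nu(F)^{1/2}\big(\EE\|\sigma^{-1}K_T\|_2^2\big)^{1/2}\ .\label{ray}
\end{align}
For $0\le i\le N$ and $j=\max(i,j_0)$, we infer from \eqref{Kinc} that
$$\EE\|\Pi_iK_T\|_{H^1}^2\le4M^2\,\EE\|\delta_jK\|_2^2\le C(\N+\N^{1/2})\le C(\N+\eta)\ .$$
This bound does not decay with $i$, and it is here that the sum $\tau$ appears:
$$\EE\|\sigma^{-1}K_T\|_2^2=\sum_{i=0}^N\frac1{g_i}\,\EE\|\Pi_iK_T\|^2_{H^1}\le C\tau(\N+\eta)\ .$$
Inserting this in \eqref{ray}, we get $\N\le32\eta+\frac12(\N+\eta)+C\tau\E_\nu(F)$, that is,
\begin{equation}\label{Nbd}
\N\le65\eta+C\tau\,\E_\nu(F)\ .
\end{equation}

Let $u^0+k^*$ be the drift for $f=1$. Then $\N(k^*)\le65\eta$, and so $(\N+\RR)(k^*)$ lies in $[-\eta,131\eta]$. By \eqref{entPhi},
$$\Ent_\nu(f)=(\N+\RR)(k)-(\N+\RR)(k^*)\ .$$
Hence $\frac12\N-132\eta\le\Ent_\nu(f)\le2\N+2\eta$. Since $132\eta<1/2$, the first inequality implies \eqref{Nent}. The second, with \eqref{Nbd}, implies \eqref{dlsi}.
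\end{proof}

\section{Application of a perturbation lemma}

We now return from $\nu$ to $\mu$. The Fourier coefficients of $G_{1,N}-G_{m,N}$ are at most $m^2(1+|k|^2)^{-2}$, so this difference is bounded uniformly in $x$ and $N$. Both kernels are bounded in $L^2$. It follows that $c_{1,N}-c_{m,N}$ and $\gamma_{1,N}-\gamma_{m,N}$ are bounded in $N$. Comparing \eqref{ham} with \eqref{nu}, we see that
\begin{equation}\label{U}
\dd\mu=e^{U}\dd\nu,\qquad U=U_0-\log\int e^{U_0}\dd\nu,\qquad U_0(\phi)=\langle\phi,A\phi\rangle-c_{m,N}\,{\rm tr}A,
\end{equation}
where $A$ is a symmetric $n\times n$ matrix that is bounded uniformly in $N$.

\begin{lm}\label{expo}
For every $a>0$,
$$\sup_N\int\exp\big(a|U|+a\|\phi\|^2_{H^{-3/4}}\big)\dd\nu<\infty\ .$$
\end{lm}

\begin{proof}
It is enough to prove this with $U_0$ in place of $U$, since the constant in \eqref{U} is then bounded. Let $\Psi=|U_0|+\|\phi\|^2_{H^{-3/4}}$. Let $f$ be an admissible density, and let $X=W_T+Y_T+K_T$ be as in Lemma~\ref{follmer}. Then
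\begin{align*}
\Psi(X)\le{}&|U_0(W_T)|+2|\langle W_T,AY_T\rangle|\\
&+C\big(\|W_T\|_{H^{-3/4}}^2+\|W_T\|_{H^{-3/4}}\|K\|_*+\|Y_T+K_T\|_2^2\big)\ .
\end{align*}
We have $\EE\,U_0(W_T)^2\le C\|G_T\|_2^2\le C$, and the moments of $\|W_T\|_{H^{-3/4}}$ are bounded. Moreover $\langle W_T,AY_T\rangle=\sum_j\langle\delta_jW,A\delta_jY\rangle$, and the $j$-th term is $\prec M^{-1/2}$ by \eqref{Yinc} and Lemma~\ref{chaos} with $(r,r')=(1,3)$. Using \eqref{Kstar} and then \eqref{Nent}, we obtain
$$\int\Psi f\,\dd\nu\le C(1+\N(k))^{1/2}\le C\big(1+\Ent_\nu(f)\big)^{1/2}\ .$$
Now take $f$ proportional to $e^{a\psi}$, where $\psi\in C_c^\infty$ and $0\le\psi\le\Psi$. Then
$$\log\int e^{a\psi}\dd\nu=a\int\psi f\dd\nu-\Ent_\nu(f)\le C(1+a^2)\ .$$
We let $\psi$ tend to $\Psi$ and apply Fatou's lemma.
\end{proof}

Since $U$ is unbounded, the Holley--Stroock Lemma used in \cite{CFLW} does not apply. Its place is taken by the perturbation theory of Aida and Shigekawa \cite{AS}, combined with a weak Poincar\'e inequality as in \cite{RW}. We need uniform constants, so we include a proof.

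\begin{lm}[Unbounded Perturbations]\label{pert}
Let $\nu$ and $\mu=e^U\nu$ be probability measures with smooth positive densities on a Euclidean space, and let $\sigma$ be a positive matrix. Suppose that, for some $a,\Theta\ge1$ and all $F$,
$$\Ent_\nu(F^2)\le a\,\E_\nu(F)+\frac12\int F^2\dd\nu,\qquad\int e^{2|U|+a\|\sigma DU\|^2}\dd\nu\le\Theta\ .$$
Then $\Ent_\mu(F^2)\le C\,\E_\mu(F)$ for all $F$, where $C$ depends only on $a$ and $\Theta$.
\end{lm}

\begin{proof}
Let $F$ be admissible, and put $\Psi=\frac12-U+\frac a2\|\sigma DU\|^2$. The hypothesis, applied to $Fe^{U/2}$, gives $\Ent_\mu(F^2)\le2a\E_\mu(F)+\int F^2\Psi\dd\mu$. By the variational formula for the entropy,
$$2\int F^2\Psi\dd\mu\le\Ent_\mu(F^2)+\Big(\log\int e^{2\Psi}\dd\mu\Big)\int F^2\dd\mu\ .$$
So, with $d=1+\log\Theta$, we have for all $F$
\begin{equation}\label{dmu}
\Ent_\mu(F^2)\le4a\,\E_\mu(F)+d\int F^2\dd\mu\ .
\end{equation}
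In view of \eqref{rothaus}, it remains to prove a Poincar\'e inequality for $\mu$.

By Jensen's inequality, for any probability measure and any $F$ that vanishes outside a set of measure at most $\epsilon$,
\begin{equation}\label{supp}
\Ent(F^2)\ge\log(1/\epsilon)\int F^2\ .
\end{equation}
Suppose from now on that $F\ge0$ and $\nu(F=0)\ge1/2$. Since $\log2-\frac12>\frac16$, the hypothesis and \eqref{supp} give $\int F^2\dd\nu\le6a\E_\nu(F)$. For bounded $F$ we apply this to $\chi F$, where $\chi=\min(1,(L+1-|U|)_+)$ and $L>0$. This yields
\begin{align}
\int F^2\dd\mu&\le e^L\int(\chi F)^2\dd\nu+\|F\|_\infty^2\,\mu(|U|>L)\nonumber\\
&\le12ae^{2L+1}\E_\mu(F)+\|F\|_\infty^2\int_{|U|>L}\big(12ae^L\|\sigma DU\|^2+e^U\big)\dd\nu\nonumber\\
&\le12ae^{2L+1}\E_\mu(F)+13\,\Theta e^{-L}\|F\|_\infty^2\ .\label{weak}
\end{align}
Now drop the assumption of boundedness, let $\int F^2\dd\mu=1$, and define $h$ by $2\log h=d+1$. The function $(F-h)_+$ vanishes outside a set of $\mu$-measure at most $h^{-2}$. So \eqref{dmu} and \eqref{supp} give $\int(F-h)_+^2\dd\mu\le4a\E_\mu(F)$. We apply \eqref{weak} to $\min(F,h)$, with $L$ chosen so that $13\Theta e^{-L}h^2=1/4$. Since $F=\min(F,h)+(F-h)_+$,
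$$1\le\big(8a+24ae^{2L+1}\big)\E_\mu(F)+\tfrac12\ .$$
Thus $\int F^2\dd\mu\le C\E_\mu(F)$. For a general function, we subtract a $\nu$-median and apply this to the positive and negative parts. The result is $\Var_\mu(F)\le C\E_\mu(F)$.
\end{proof}

We can now prove the lower bound in Theorem~\ref{main}. Multiplying all the $g_j$ by one constant leaves $\alpha\tau$ unchanged, so we may assume that $\tau=1$. We then replace $g_j$ by $\min(g_j,2^{j/2})$. This decreases the Dirichlet form, and the new value of $\tau$ is at most $5$. For the new bath,
$$\|\sigma DU\|_2^2=4\|\sigma A\phi\|_2^2\le C\|\phi\|^2_{H^{-3/4}}\ .$$
By Proposition~\ref{defect} and Lemma~\ref{expo}, the hypotheses of Lemma~\ref{pert} hold with $a$ and $\Theta$ depending only on $Q$ and $B$. Hence $\alpha\ge1/(C\tau)$.

We record a consequence. Fix $0\le j\le N$, take $g_j=1$, and take the other rates so large that $\tau\le2$. A component $F$ of $\Pi_j\phi(x)$ has mean zero, because $\mu$ is even, and $\|\sigma DF\|_2^2\le C2^j$. By Herbst's argument,
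\begin{equation}\label{mom}
\int\|\Pi_j\phi\|_p^p\,\dd\mu_N\le C_p2^{jp/2}\qquad(2\le p<\infty)\ .
\end{equation}

\section{An upper bound on the spectral gap}

It remains to show that $E_1\le C/\tau$. In this section $u=u^0+k$ is the drift of Lemma~\ref{follmer} for $f=1$, and $Z=Y+K$. Thus $X=W_T+Z_T$ has law $\nu$, and $\N(k)\le1$ by \eqref{Nent}. Our trial functions are odd polynomials, so they have mean zero. For such $F$, the Cauchy--Schwarz inequality and Lemma~\ref{expo} give
\begin{equation}\label{varlow}
\big(\EE|F(X)|\big)^2\le\Var_\mu(F)\int e^{-U}\dd\nu\le C\,\Var_\mu(F)\ .
\end{equation}
The matrix $\Gamma$ is non-negative and not zero. We fix a unit vector $v\in\R^n$ with $\Gamma v=\rho v$ and $\rho>0$.

\subsection{Linear trial functions}

\begin{lm}\label{lin}
We have $E_1\le Cg_i$ for $0\le i\le N$. Moreover $\EE|v\cdot\hat X(0)|\ge c>0$.
\end{lm}

\begin{proof}
Let $j=\max(i,j_0)$. By \eqref{ell2}, \eqref{wick} and the bound $\EE\|Z_T\|_4^4\le C$,
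$$\EE\int_{I_j}\|u_t\|_2^2\,\dd t\le CM\le C2^i\ .$$
The range of $\Pi_i$ has dimension at least $c\,8^i$. So a fixed real orthonormal basis of it, made of eigenfunctions of $\Delta$, contains an element $e$ with $\EE\int_{I_j}\langle e,u_t\rangle^2\dd t\le C$. For $i=0$ we may take $e=v$.

We have $\langle e,X\rangle=\omega x$, where $\omega=\|S_je\|_2\ge c2^{-i}$ and $x=\int_{I_j}\langle e,\dd b_t+u_t\dd t\rangle$. The entropy of a Brownian motion with an adapted drift, relative to Wiener measure, is at most half the mean square norm of the drift \cite{Fo,Le}. Hence the law of $x$ has bounded entropy relative to the standard normal law. The entropy inequality gives $\mathbb P(|x|\le\epsilon)\log(1/\epsilon)\le C$, and so $\EE|x|\ge c$. This proves the second claim. By \eqref{varlow} it also shows that $F=\langle e,\phi\rangle$ has $\Var_\mu(F)\ge c4^{-i}$, while $\E_\mu(F)\le Cg_i4^{-i}$.
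\end{proof}

\subsection{Cubic trial functions}

For $j_0<j\le N$, let
$$F_j(\phi)=\int_{\T}v\cdot\nabla Q(\Pi_j\phi)\,\dd x\ .$$
This function depends only on the $j$-th shell. The next lemma shows that it is nevertheless a noisy measurement of the constant mode.

\begin{lm}\label{cubic}
There are numbers $\beta_j\ge c>0$ and $\epsilon_j\geq0$, with $\sum_j\epsilon_j^2\le C$, such that
$$\EE\big|F_j(X)-F_j(\delta_jW)+\rho\beta_j\,v\cdot\hat X(0)\big|\le\epsilon_j\ .$$
\end{lm}

\begin{proof}
Let $\dot G$ be the kernel of $S_j^2$, and set
$$\beta_j=\frac16\int\dot G^3\dd x=\frac16\sum_{k_1+k_2+k_3=0}\ \prod_{i=1}^3\frac{1_{M/2\le|k_i|_\infty<M}}{m^2+|k_i|^2}\ .$$
The sum includes all $k_1$ and $k_2$ at $\ell^\infty$-distance less than $M/8$ from $(3M/4,0,0)$ and $(0,3M/4,0)$, respectively. Hence $\beta_j\ge c$.

Let $\mathbb V=\;:\!\nabla^2Q(\delta_jW)v\!:$. The Wick ordering subtracts a constant, which is orthogonal to $\delta_jZ$. Since $\Pi_jX=\delta_jW+\delta_jZ$,
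$$|F_j(X)-F_j(\delta_jW)-\langle\mathbb V,\delta_jZ\rangle|\le C\|\delta_jW\|_\infty\|\delta_jZ\|_2^2+C\|\delta_jZ\|_2\|\delta_jZ\|_4^2\ .$$
By Lemma~\ref{Ylem} and \eqref{Kstar}, the right side is at most $\Lambda^{79/40}$ times a factor $\prec M^{-1/2}$. Its mean is therefore at most $CM^{-1/20}$. Next, by \eqref{ell2},
\begin{equation}\label{three}
\langle\mathbb V,\delta_jZ\rangle=\int_{I_j}\Big(\langle S_j\mathbb V,\ell_t\rangle-\langle\W^3_t,S_j^2\mathbb V\rangle-\langle\W^2_tS_j^2\mathbb V,Z_{j-1}\rangle\Big)\dd t\ .
\end{equation}
We have $\EE\|S_j\mathbb V\|_2^2\le C$ by \eqref{wick}. So the first term contributes at most $C(\EE\,l_j^2)^{1/2}$ in $L^1(\mathbb P)$.

The covariance kernel between $W_t$ and $\delta_jW$ is $\theta\dot G$, where $\theta=t-j+1$. Contracting both factors of $\mathbb V$, we find that the component of $\langle\W^3_t,S_j^2\mathbb V\rangle$ in the first chaos is $3\theta^2\beta_j\rho\,v\cdot\hat W_T(0)$. By Lemma~\ref{chaos} the other components are $\prec M^{-1/2}$.

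In the same way, the field $\W^2_tS_j^2\mathbb V$ has the constant mean $3\theta^2\beta_j\rho\,v$. After subtracting the mean, its Fourier coefficients are $\prec M^{-1}$ and its $L^2$-norm is $\prec1$. Splitting at the frequency $M^{1/4}$, as in Lemma~\ref{ABD}, we see that its $H^{-1/4}$-norm is then $\prec M^{-1/16}$. We also have $\EE\|Z_{j-1}\|_{H^{1/4}}^2\le C$ by Lemma~\ref{Ylem} and \eqref{Kstar}, and $\hat Z_{j-1}(0)=\hat Z_T(0)$.

Since $\int_0^13\theta^2\dd\theta=1$, the last two terms of \eqref{three} add up to
$$-\rho\beta_j\,v\cdot(\hat W_T(0)+\hat Z_T(0))=-\rho\beta_j\,v\cdot\hat X(0),$$
with an error of at most $CM^{-1/20}$ in $L^1(\mathbb P)$. The lemma follows with $\epsilon_j=C(M^{-1/20}+(\EE\,l_j^2)^{1/2})$, because $\sum_j\EE\,l_j^2\le2\N(k)\le2$.
\end{proof}

Let $\varsigma$ be the sign of $v\cdot\hat X(0)$. It is $\mathcal F_{j_0}$-measurable. For $j>j_0$, the variable $F_j(\delta_jW)$ has mean zero and is independent of $\varsigma$. By Lemmas \ref{lin} and \ref{cubic}, there is thus a constant $c_1>0$ such that
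$$-\EE[\varsigma F_j(X)]\ge2c_1-\epsilon_j\ .$$
Let $\mathcal G$ be the set of $j\in(j_0,N]$ with $\epsilon_j\le c_1$. Since $\sum_j\epsilon_j^2\le C$, it omits at most $n_0$ elements of $\{0,\dots,N\}$, with $n_0$ independent of $N$. Put
$$F=\sum_{j\in\mathcal G}\frac{F_j}{g_j},\qquad\tau'=\sum_{j\in\mathcal G}\frac1{g_j}\ .$$
Then $\EE|F(X)|\ge c_1\tau'$, and \eqref{varlow} gives $\Var_\mu(F)\ge c\,\tau'^2$. The gradients $DF_j=\Pi_j(\nabla^2Q(\Pi_j\phi)v)$ lie in different shells. Therefore, by \eqref{mom},
$$\E_\mu(F)\le C\sum_{j\in\mathcal G}\frac{4^{-j}}{g_j}\int\|\Pi_j\phi\|_4^4\,\dd\mu\le C\tau'\ .$$
So $E_1\tau'\le C$. Together with Lemma~\ref{lin}, this gives
$$E_1\tau\le E_1\tau'+n_0\max_i\frac{E_1}{g_i}\le C,$$
and Theorem~\ref{main} is proved. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{relax}]
On $\K_N$ the function $H$ grows quartically, and the generator of \eqref{sde} applied to $H$ is bounded above by a quadratic function. So solutions do not explode. The flow of $J\,DH$ is global and preserves $\mu$, and hence both quantities in the statement. The diffusion with $J=0$ is reversible with Dirichlet form \eqref{dir}, and contracts them by $e^{-2\alpha t}$ and $e^{-E_1t}$, respectively \cite[Chapters 4 and 5]{BGL}. Alternating the two evolutions over short time steps gives processes that converge in law to the solution of \eqref{sde}. Both quantities are weakly lower semicontinuous, so the bounds persist in the limit.

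The operator $(1-\Delta)^{-s}$ is bounded above and below by multiples of \eqref{sigma} with $g_j=4^{(1-s)j}$. For these rates, $\tau$ is bounded in $N$ if $s<1$, and $\tau=N+1$ if $s=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cont}]
Tightness follows from \eqref{mom}. So does the convergence, along the subsequence that defines $\mu_\infty$, of the integral of any continuous, polynomially bounded function of finitely many modes. The logarithmic Sobolev inequality therefore passes to the limit.

For the upper bound, fix $N'$. For each $N\ge N'$, repeat the argument of this section using only the indices $i,j\le N'$. It produces a polynomial $F$ in $P_{N'}\phi$ with
$$\E_{\mu_N}(F)\sum_{j\le N'}\frac1{g_j}\le C\,\Var_{\mu_N}(F),$$
whose variance is bounded below uniformly in $N$. This polynomial belongs to a finite list that does not depend on $N$. One member of the list occurs infinitely often along the subsequence, so $E_1\sum_{j\le N'}1/g_j\le C$ for $\mu_\infty$. We let $N'\to\infty$.
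\end{proof}

\begin{thebibliography}{99}

\bibitem{FP} M. Abouzaid, A. J. Blumberg, M. Hairer et al., {\it First Proof}, arXiv:2602.05192.

\bibitem{AS} S. Aida and I. Shigekawa, {\it Logarithmic Sobolev inequalities and spectral gaps: perturbation theory}, J. Funct. Anal. {\bf 126} (1994), 448--475.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, {\it Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BG} N. Barashkov and M. Gubinelli, {\it A variational method for $\Phi^4_3$}, Duke Math. J. {\bf 169} (2020), 3339--3415.

\bibitem{BB} R. Bauerschmidt and T. Bodineau, {\it Log-Sobolev inequality for the continuum sine-Gordon model}, Comm. Pure Appl. Math. {\bf 74} (2021), 2064--2113.

\bibitem{BD} R. Bauerschmidt and B. Dagallier, {\it Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures}, Comm. Pure Appl. Math. {\bf 77} (2024); arXiv:2202.02295.

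\bibitem{BS} D. Brydges and G. Slade, {\it Statistical mechanics of the 2-dimensional focusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. {\bf 182} (1996), 485--504.

\bibitem{CFL} E. A. Carlen, J. Fr\"ohlich and J. L. Lebowitz, {\it Exponential relaxation to equilibrium for a one-dimensional focusing non-linear Schr\"odinger equation with noise}, Comm. Math. Phys. {\bf 342} (2016), 303--332.

\bibitem{CFLW} E. A. Carlen, J. Fr\"ohlich, J. L. Lebowitz and W.-M. Wang, {\it Quantitative bounds on the rate of approach to equilibrium for some one-dimensional stochastic non-linear Schr\"odinger equations}, arXiv:1712.09588.

\bibitem{DSS} J. Ding, J. Song and R. Sun, {\it A new correlation inequality for Ising models with external fields}, Probab. Theory Related Fields {\bf 186} (2023); arXiv:2107.09243.

\bibitem{DHYZ} P. Duch, M. Hairer, J. Yi and W. Zhao, {\it Ergodicity of infinite volume $\Phi^4_3$ at high temperature}, arXiv:2508.07776.

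\bibitem{Fo} H. F\"ollmer, {\it An entropy approach to the time reversal of diffusion processes}, in: Stochastic Differential Systems, Lecture Notes in Control and Inform. Sci. {\bf 69}, Springer, 1985, 156--163.

\bibitem{HS} M. Hairer and P. Sch\"onbauer, {\it The support of singular stochastic partial differential equations}, Forum Math. Pi {\bf 10} (2022), e1.

\bibitem{LMW} J. L. Lebowitz, Ph. Mounaix and W.-M. Wang, {\it Approach to equilibrium for the stochastic NLS}, Comm. Math. Phys. {\bf 321} (2013); arXiv:1202.1642.

\bibitem{Le} J. Lehec, {\it Representation formula for the entropy and functional inequalities}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 49} (2013), 885--899.

\bibitem{Ra} A. F. Radu, {\it Log-Sobolev inequality for the sine-Gordon model in the subcritical regime}, arXiv:2611.01403.

\bibitem{RW} M. R\"ockner and F.-Y. Wang, {\it Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups}, J. Funct. Anal. {\bf 185} (2001), 564--603.

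\bibitem{TW} P. Tsatsoulis and H. Weber, {\it Spectral gap for the stochastic quantization equation on the 2-dimensional torus}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 54} (2018), 1204--1249.

\end{thebibliography}
\end{document}
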